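\documentclass[onecolumn,secnumarabic,amssymb,nobibnotes,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Global stability of the Sarma phase in an imbalanced dipolar fermionic superfluid at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the uniform polarized (Sarma) superfluid is the equilibrium state of an imbalanced bilayer of dipolar fermions. Within mean-field BCS theory we prove a lower bound on the grand potential for pair amplitudes of any size, spatial structure and parity, without assuming weak coupling. Let $\mu\pm h$ be the chemical potentials, $r_0$ the dipolar length, $l$ the layer separation and $c=\cosh(h/T)$. On the BCS side, $\mu\ge0$, the uniform state is the unique global minimum whenever $c<2$ and $(r_0/l)[1+\mu/((1+c)T)](5c-1)/(2-c)<45/2$. This excludes every Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) pattern as well as phase separation. For suitable density and dipolar strength, a globally stable Sarma phase reaches any population imbalance below $0.735$ on the BCS side, and the uniform superfluid reaches any imbalance below one on the BEC side. For the parameters of Mal, Mishra, Panigrahi and Deb, the theorem rules out two of their three Lifshitz points and the FFLO segment of the critical line between them. The Sarma phase is stable there instead. Their third point lies outside the range of the theorem.
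\end{abstract}

\maketitle

\section{Introduction}
Pairing across mismatched Fermi surfaces is a problem shared by superconductors in a Zeeman field, nuclear matter and ultracold gases. Such a system may stay uniform and acquire gapless excitations, as proposed by Sarma \cite{Sarma}. It may instead develop the modulated order of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state \cite{FFLO}, or separate into superfluid and normal regions \cite{Bedaque}. The outcome is usually decided from the signs of the superfluid density and the susceptibilities \cite{Pao,Chen}, or by comparing a few trial patterns. For contact interactions these tests indicate that temperature stabilizes the Sarma phase \cite{Chen,He}. They can reveal an instability, but they cannot show that no lower state exists.

Dipolar bilayers offer interlayer pairing of finite range throughout a BCS-BEC crossover \cite{bilayer}. Mazloom and Abedinpour \cite{Mazloom} mapped the imbalanced bilayer at zero temperature. Lee \emph{et al.}~\cite{Lee} compared several FFLO lattices at weak coupling and found that $p$-wave attraction enlarges the FFLO region, through the parity mixing known from Refs.~\cite{mixing}. Mal, Mishra, Panigrahi and Deb \cite{Mal} treated the crossover region at finite temperature numerically. From a mass-density criterion they inferred a stable Sarma phase near the critical temperature on the BCS side, an FFLO phase at intermediate imbalance, and three Lifshitz points.

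Global statements are known for the balanced gas. There the relative entropy inequality of Frank, Hainzl, Seiringer and Solovej \cite{FHSS} shows that the minimizer is uniform if the potential has a nonpositive Fourier transform \cite{HS}, and near the critical temperature for more general radial potentials \cite{DGHL}. With imbalance, Freiji, Hainzl and Seiringer \cite{FHS} proved that a linear criterion decides the onset of pairing when $\cosh(h/T)\le2$. Lemm and Roos \cite{LR} recently proved a first-order transition at low temperature. Both works admit only translation-invariant states, so FFLO order is absent from the outset. To our knowledge, no published result shows that a finite-temperature Sarma state with a finite-range interaction lies below all inhomogeneous states at intermediate coupling.

Here we prove this in an explicit range of parameters. The obstacle is that imbalance couples even and odd pair amplitudes in any nonuniform state. We show that the entire effect of this coupling is bounded by multiplying the odd-parity pair susceptibility by an explicit factor $\Lambda$. For $\mu>0$ this factor exceeds the best possible one by at most $1/3$. A separate bound on the odd-parity attraction between two dipolar layers then gives a closed-form stability condition. It establishes the stable Sarma phase proposed in Ref.~\cite{Mal}, extends it to a continuous range of couplings, and corrects part of the phase diagram given there.

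In Sec.~\ref{sec:model} we set up the variational problem, first for a general potential and then for the bilayer. In Sec.~\ref{sec:gen} we prove the stability theorem, and in Sec.~\ref{sec:dip} we apply it to the dipolar phase diagram. Section~\ref{sec:sum} summarizes the results and their limits.

\section{The model and formalism}\label{sec:model}
Two species $a$ and $b$ of mass $m$ occupy a periodic square of side $L$, with $\hbar=k_B=1$. Their chemical potentials are $\mu_{a,b}=\mu\pm h$ with $h>0$. We write $\epsilon_k=k^2/2m$ and $\xi_k=\epsilon_k-\mu$, and denote the population imbalance by $\alpha=(\rho_a-\rho_b)/(\rho_a+\rho_b)$. Momenta are restricted to $|{\bf k}|\le k_c$, so that all operators are finite matrices. Both $L$ and $k_c$ may be arbitrarily large, and our final stability condition depends on neither.

A mean-field state is any matrix $0\le\Gamma\le1$ in the Nambu basis $(\hat a_{\bf k},\hat b^\dagger_{-\bf k})$. Its off-diagonal block $\Phi_{\bf pq}=\langle\hat b_{-\bf q}\hat a_{\bf p}\rangle$ is the amplitude for a pair of total momentum ${\bf Q=p-q}$. Up to a constant, the grand potential is
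\begin{align}
\Omega[\Gamma]&=\Tr(\tau_3\xi-h)\Gamma+T\Tr[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)]+\ip{\Phi}{V\Phi},\label{eq:Omega}\\
\ip{\Phi}{V\Phi}&=\frac1{L^2}\sum_{\bf Q,p,p'}V({\bf p-p'})\,\Phi^*_{\bf p,p-Q}\Phi_{\bf p',p'-Q}.\nonumber
\end{align}
Here $\tau_i$ are the Nambu Pauli matrices and $\ip{A}{B}=\Tr A^\dagger B$. Hartree and exchange terms are omitted, as in the gap and density equations of Ref.~\cite{Mal}. Those equations describe the uniform stationary points of Eq.~(\ref{eq:Omega}). We impose no symmetry on $\Gamma$, so plane waves, stripes, lattices and phase-separated configurations all compete.

Exchanging the positions of the two partners maps $\Phi_{\bf pq}$ to $\Phi_{\bf -q,-p}$. It preserves ${\bf Q}$ and commutes with $V$. We write $\Phi=\Phi_++\Phi_-$ for the even and odd parts.

\subsection{Imbalanced Fermi system with a finite-range interaction}\label{sec:form}
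We assume that $V({\bf q})$ is real, even and nonpositive, and strictly negative for ${\bf q}\ne0$. In this subsection and in Sec.~\ref{sec:gen}, energies are measured in units of $T$.

For an arbitrary matrix $\Delta_{\bf pq}$ let
\begin{equation}
H_\Delta=\begin{pmatrix}\xi&-\Delta\\-\Delta^\dagger&-\xi\end{pmatrix},\qquad
P(\Delta)=\Tr F(H_\Delta),\qquad F(E)=\ln\Big(2\cosh\frac{E-h}{2}\Big).
\end{equation}
For every $\Gamma$ and $\Delta$, the Gibbs variational principle gives
\begin{equation}
\Omega[\Gamma]\ge C_1-P(\Delta)+2\,{\rm Re}\ip{\Delta}{\Phi}+\ip{\Phi}{V\Phi},\label{eq:Gibbs}
\end{equation}
where $C_1$ is a constant. Equality holds if and only if $\Gamma=\Gamma_\Delta=(1+e^{H_\Delta-h})^{-1}$.

Every eigenvalue $E$ of $H_\Delta$ satisfies
\begin{equation}
|E|\ge E_*=\max(0,-\mu).\label{eq:Estar}
\end{equation}
Indeed, $\tau_3H_\Delta+H_\Delta\tau_3=2\xi$ implies $E\langle\tau_3\rangle=\langle\xi\rangle\ge-\mu$ in an eigenstate.

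Let $c=\cosh h$, $s=\sinh h$ and $w(E)=1/(\cosh E+c)$. The even and odd parts $F_\pm$ of $F$ have derivatives
\begin{equation}
F_+'=M(E)=\tfrac12\,w\sinh E,\qquad F_-'=u(E)=-\tfrac12\,sw .
\end{equation}
We also need the even functions
\begin{equation}
K(E)=\frac{E}{M(E)},\qquad
N(E)=\frac{\sinh E\cosh E-E-c\,(E\cosh E-\sinh E)}{E^2\sinh E},
\end{equation}
with $K(0)=2(1+c)$ and $N(0)=(2-c)/3$. Our standing assumption is
\begin{equation}
N(E_*)>0.\label{eq:N}
\end{equation}
For $\mu\ge0$ it reads $c<2$. For any given $h$ it holds when $\mu$ is sufficiently negative. The effect of the imbalance will enter through
\begin{equation}
\kappa=\frac{s^2\sinh E_*}{E_*(1+c\cosh E_*)N(E_*)},\qquad
\Lambda=1+\frac{\sqrt\kappa}{\arctan(1/\sqrt\kappa)}\le\frac43+\kappa .\label{eq:Lambda}
\end{equation}
The last inequality is Jensen's inequality for $\int_0^1dt/(\kappa+t^2)$. For $\mu\ge0$,
\begin{equation}
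\kappa=\frac{3(c-1)}{2-c},\qquad \Lambda\le\frac{5c-1}{3(2-c)} .\label{eq:LambdaBCS}
\end{equation}

The first lemma is a quantitative form of the monotonicity of $K$ noted in Ref.~\cite{FHS}.

\begin{lemma}\label{lem:scalar}
Under Eq.~(\ref{eq:N}), $K$ is strictly increasing on $[E_*,\infty)$. For $E,E'\ge E_*$,
\begin{equation}
b(E,E')\equiv\frac12\int_{E'}^{E}[K(x)-K(E')]\,dM^2(x)\ \ge\ \frac{K(E')}{2\kappa}\,[u(E)-u(E')]^2 .\label{eq:b}
\end{equation}
\end{lemma}

\begin{proof}
Expand the numerator and denominator of $N$ in powers of $E$. This shows that $N(E)$ is the average of the numbers
\[
\nu_n=\frac{4^n}{2n(2n+1)}-\frac{c}{2n+1},\qquad n\ge1,
\]
with weights proportional to $E^{2n}/(2n-1)!$. Hence $EN'(E)$ is the covariance of $\nu_n$ and $2n$. Since $\nu_n$ increases with $n$, the function $N$ is increasing.

Now take $w$, which decreases with $E$, as the variable. Direct calculation gives
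\[
\frac{d}{dw}\frac1K=\frac N2,\qquad 4M^2=1-2cw+s^2w^2,\qquad c-s^2w=w\,(1+c\cosh E)>0 .
\]
So $K$, $N$ and $c-s^2w$ are positive and increase with $E$ on $[E_*,\infty)$. Writing $w'=w(E')$ and regarding $K$ as a function of the integration variable $v$, we obtain
\[
b=\frac{K(E')}4\int_{w}^{w'}K\,(c-s^2v)\Big[\frac1{K(E')}-\frac1K\Big]dv
\ \ge\ \frac{K(E')}{16}\big[KN(c-s^2w)\big]_{E_*}(w-w')^2 .
\]
The bracket evaluated at $E_*$ equals $2s^2/\kappa$, which proves Eq.~(\ref{eq:b}). It also shows that $\kappa$ decreases as $E_*$ grows.
\end{proof}

A uniform state has $\Delta_{\bf pq}=\Delta_{\bf p}\delta_{\bf pq}$. Its gap equation is
\begin{equation}
\Delta_{\bf k}=-\frac1{L^2}\sum_{\bf k'}V({\bf k-k'})\frac{\Delta_{\bf k'}}{K(E_{\bf k'})},\qquad E_{\bf k}=\sqrt{\xi_k^2+\Delta_{\bf k}^2}.\label{eq:gap}
\end{equation}
This is the equation solved in Ref.~\cite{Mal}, because $1/K(E)=[1-\theta(E-h)-\theta(E+h)]/2E$, where $\theta$ is the Fermi function. We denote by $K+V$ the matrix $K(E_{\bf k})\delta_{\bf kk'}+V({\bf k-k'})/L^2$, and by $K_n+V$ the same matrix at $\Delta=0$. The next lemma follows the Perron-Frobenius arguments of Refs.~\cite{FHS,HS}.

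\begin{lemma}\label{lem:gap}
Under Eq.~(\ref{eq:N}), Eq.~(\ref{eq:gap}) has an even solution $\Delta^0\ge0$ for which $K+V\ge0$. It is nonzero if and only if $K_n+V$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
The quantity $\Delta/K=M(E)\Delta/E$ is nondecreasing in $\Delta\ge0$ and at most $1/2$. The right-hand side of Eq.~(\ref{eq:gap}) is therefore an order-preserving map $\mathcal T$. Iterate it, starting from $-\sum_{\bf k'}V({\bf k-k'})/2L^2$. The iterates decrease to an even fixed point $\Delta^0$, which dominates every $\Delta\ge0$ with $\Delta\le\mathcal T\Delta$.

Suppose that the lowest eigenvalue of $K_n+V$ is negative. Its eigenvector $v$ is strictly positive, and $\Delta=\delta K_nv$ satisfies $\Delta\le\mathcal T\Delta$ for small $\delta>0$. Thus $\Delta^0\ne0$. Consequently, if $\Delta^0=0$ then $K+V=K_n+V\ge0$.

If $\Delta^0\ne0$, Eq.~(\ref{eq:gap}) makes it strictly positive. Then $\Delta^0/K$ is a positive null vector of $K+V$, a matrix with negative off-diagonal entries. It is therefore the ground state, and $K+V\ge0$. Since $K_n<K$ by Lemma~\ref{lem:scalar}, $K_n+V$ has a negative eigenvalue.
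\end{proof}

From now on $E_{\bf k}$ and $K_{\bf k}=K(E_{\bf k})$ refer to $\Delta^0$, and $\Gamma_0=\Gamma_{\Delta^0}$. Let $\bar K$ multiply $\Phi_{\bf pq}$ by $(K_{\bf p}+K_{\bf q})/2$. It commutes with exchange. We measure the odd-parity attraction by
\begin{equation}
\eta=\max_{\Phi_-\ne0}\frac{-\ip{\Phi_-}{V\Phi_-}}{\ip{\Phi_-}{\bar K\Phi_-}} .
\end{equation}

\subsection{Bilayer dipolar system}
For dipoles perpendicular to two layers a distance $l$ apart, the interlayer potential is
\begin{equation}
V(r)=\frac{r_0}{m}\,\frac{r^2-2l^2}{(r^2+l^2)^{5/2}},\qquad V(q)=-\frac{2\pi r_0}{m}\,q\,e^{-ql},
\end{equation}
where $r_0=mC_{dd}/4\pi$ is the dipolar length. It satisfies the assumptions of Sec.~\ref{sec:form}. The centrifugal barrier keeps odd pairs away from its attractive core, and this gives a bound on $\eta$ that requires no knowledge of $\Delta^0$.

\begin{lemma}\label{lem:eta}
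Assume Eq.~(\ref{eq:N}) and $L\ge8l$, and let $\mu_+=\max(\mu,0)$. Then
\begin{equation}
\eta\le\frac{2r_0}{15\,l}\Big[1+\frac{\mu_+}{(1+c)T}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Fix ${\bf Q}$, and let $f({\bf r})$ be the Fourier transform of $\Phi_-$ in the relative momentum ${\bf k}=({\bf p+q})/2$. It is an odd function. Because $V(r)>0$ for $r>\sqrt2\,l$, dropping the periodic images of $V$ and the region outside the disc $r\le L/2$ can only lower the potential energy.

On this disc put $x=r/l$, $y=\sqrt{1+x^2}$ and $j=1/x-4x/y^3$. Since $f$ is odd, its angular kinetic energy is at least $\int|f|^2/x^2$. Expand $\int|\partial_xf-jf|^2\ge0$ and integrate by parts. The boundary term at the origin vanishes. The outer one can be dropped because $j\ge0$ for $x\ge4$. Hence
\[
\int|\nabla f|^2\ge\int\Big(\frac1{x^2}-j'-\frac jx-j^2\Big)|f|^2
=\int\Big(\frac{16+4x^2}{y^5}-\frac{16x^2}{y^6}\Big)|f|^2 .
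\]
With $t=y-1\ge0$ we have
\[
\frac{16+4x^2}{y^5}-\frac{16x^2}{y^6}-\frac{15}2\,\frac{2-x^2}{y^5}
=\frac{2-16t+37t^2+23t^3}{2y^6}>0,
\]
since $16^2<4\cdot2\cdot37$. Restoring units and using $k^2/m\le\epsilon_p+\epsilon_q$ gives
\[
-\ip{\Phi_-}{V\Phi_-}\le\frac{2r_0}{15\,l}\sum_{\bf pq}(\epsilon_p+\epsilon_q)\,|\Phi_{-,\bf pq}|^2 .
\]
Finally, $K_{\bf p}\ge2\xi_p$ always, and $K_{\bf p}\ge2(1+c)T$ when $\mu\ge0$. Therefore $2\epsilon_p=2\xi_p+2\mu\le[1+\mu_+/((1+c)T)]K_{\bf p}$.
\end{proof}

\section{Results and discussion}
We first treat a general potential and then turn to the bilayer.

\subsection{Imbalanced Fermi gas with a finite-range interaction}\label{sec:gen}
Let $v>0$ be the normalized ground state of $K+V$, extended by zero beyond the cutoff, and let $g$ be the second-lowest eigenvalue. The ground state is nondegenerate and $K+V\ge0$, so $g>0$. Define
\begin{equation}
e({\bf Q})=\frac g2\Big(1-\sum_{\bf p}v_{\bf p}v_{\bf p-Q}\Big),
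\end{equation}
which is strictly positive for ${\bf Q}\neq0$.

\begin{theorem}\label{thm:main}
Assume Eq.~(\ref{eq:N}). Every state $\Gamma$ satisfies
\begin{align}
\Omega[\Gamma]-\Omega[\Gamma_0]&\ge\ip{\Phi_+}{(\bar K+V)\Phi_+}+\ip{\Phi_-}{(\Lambda^{-1}\bar K+V)\Phi_-}\label{eq:main}\\
&\ge\sum_{\bf pq}e({\bf p-q})\,|\Phi_{+,\bf pq}|^2+(\Lambda^{-1}-\eta)\ip{\Phi_-}{\bar K\Phi_-}.\label{eq:main2}
\end{align}
If $\Lambda\eta<1$, the uniform state $\Gamma_0$ is the only global minimizer of $\Omega$, up to a constant phase of the gap.
\end{theorem}

\begin{proof}
\emph{Step 1: the even part of $F$.} This step adapts the method of Ref.~\cite{FHSS}, but keeps the remainders. Let $i,j$ label the Nambu-momentum basis. Let $\hat E$ be the diagonal matrix with entry $E_{\bf k}$ on both Nambu components, and put $\hat K=K(\hat E)$ and $\bar K_{ij}=(\hat K_{ii}+\hat K_{jj})/2$. For $H=H_\Delta$, with eigenvalues $\lambda_n$ and eigenvectors $|n\rangle$, define
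\[
G_1=\sum_{n,j}|\langle n|j\rangle|^2\,b(|\lambda_n|,\hat E_{jj}),\qquad
G_2=\frac12\sum_{ij}\bar K_{ij}\Big|M(H)_{ij}-\frac{H_{ij}}{\bar K_{ij}}\Big|^2 .
\]
Let $Y=u(H)-u(\hat E)$. Equation~(\ref{eq:Estar}) and Lemma~\ref{lem:scalar} give
\begin{equation}
G_1\ge\frac1{2\kappa}\Tr\hat KY^2=\frac1{2\kappa}\sum_{ij}\bar K_{ij}|Y_{ij}|^2 .\label{eq:G1}
\end{equation}
The even function $R=EM-F_+$ obeys $dR=\frac12K\,dM^2$. Hence
\[
b(E,E')=R(E)-R(E')-\tfrac12K(E')\,[M^2(E)-M^2(E')].
\]
Summing this identity with the weights $|\langle n|j\rangle|^2$ yields
\[
\Tr F_+(H)=\Tr HM(H)-\tfrac12\Tr\hat KM(H)^2-G_1+{\rm const}.
\]
Completing the square in each matrix element of $M(H)$ gives the identity
\begin{equation}
\Tr F_+(H_\Delta)=C_2+\ip{\Delta}{\bar K^{-1}\Delta}-G,\qquad G=G_1+G_2\ge0,\label{eq:even}
\end{equation}
where $C_2$ does not depend on $\Delta$. At $\Delta=\Delta^0$ we have $H^2=\hat E^2$ and $M(H)=H\hat K^{-1}$, so $G=0$.

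\emph{Step 2: the odd part of $F$.} In the position basis, exchange is transposition, and $\tau_2H_\Delta^{\,T}\tau_2=-H_{\Delta^T}$. The spectrum of $H_{\Delta_+}$ is therefore symmetric, and $\Tr F_-(H_{\Delta_+})=0$. For a gap of mixed parity this trace need not vanish. We control it with the remainder $G$.

Consider the path $\Delta_++t\Delta_-$ for $0\le t\le1$, with matrices $H_t$, and put
\[
O(t)=\Tr F_-(H_t),\qquad X=\frac{dH_t}{dt},\qquad
B=\ip{\Delta_-}{\bar K^{-1}\Delta_-}=\frac12\sum_{ij}\frac{|X_{ij}|^2}{\bar K_{ij}} .
\]
The matrix $X$ is off-diagonal in Nambu space, so $\Tr u(\hat E)X=0$ and $O'=\Tr u(H_t)X=\Tr YX$. Differentiating Eq.~(\ref{eq:even}) gives
\[
G'=-{\rm Re}\sum_{ij}X_{ij}^*\Big[M(H_t)_{ij}-\frac{(H_t)_{ij}}{\bar K_{ij}}\Big].
\]
The Cauchy-Schwarz inequality and Eq.~(\ref{eq:G1}) now imply
\[
|O'|\le2\sqrt{\kappa BG_1},\qquad |G'|\le2\sqrt{BG_2}.
\]
For any function $a(t)\ge0$ with $a'>0$ it follows that
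\[
(O-aG)'\le2\sqrt{\kappa BG_1}-a'G_1+2a\sqrt{BG_2}-a'G_2\le\frac{\kappa+a^2}{a'}\,B .
\]
Choose $a(t)=\sqrt\kappa\,\tan[t\arctan(1/\sqrt\kappa)]$. Then $a(0)=0$, $a(1)=1$ and $(\kappa+a^2)/a'=\Lambda-1$. Since $O(0)=0$, integration gives $O(1)-G(1)\le(\Lambda-1)B$. Together with Eq.~(\ref{eq:even}), this proves that for every $\Delta$
\begin{equation}
P(\Delta)\le C_2+\ip{\Delta_+}{\bar K^{-1}\Delta_+}+\Lambda\ip{\Delta_-}{\bar K^{-1}\Delta_-},\label{eq:P}
\end{equation}
with equality at $\Delta^0$.

\emph{Step 3: the grand potential.} Insert Eq.~(\ref{eq:P}) into Eq.~(\ref{eq:Gibbs}), and choose $\Delta_+=\bar K\Phi_+$ and $\Delta_-=\bar K\Phi_-/\Lambda$. This bounds $\Omega[\Gamma]-(C_1-C_2)$ from below by the right-hand side of Eq.~(\ref{eq:main}). For $\Gamma=\Gamma_0$ the choice gives $\Delta=\Delta^0$, so both inequalities are equalities. The right-hand side then vanishes by Eq.~(\ref{eq:gap}). Hence $C_1-C_2=\Omega[\Gamma_0]$, which proves Eq.~(\ref{eq:main}).

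At fixed ${\bf Q}$, the operator $\bar K+V$ is the average of two restrictions of $K+V$, one in the variable ${\bf p}$ and one in ${\bf p-Q}$. Apply $K+V\ge g(1-|v\rangle\langle v|)$ to each. The sum of two rank-one projections has norm one plus the modulus of their overlap, so $\bar K+V\ge e({\bf Q})$. With the definition of $\eta$, this proves Eq.~(\ref{eq:main2}).

\emph{Step 4: uniqueness.} Let $\Lambda\eta<1$, so that $\Gamma_0$ is a minimizer, and let $\Gamma$ be any minimizer. By Eqs.~(\ref{eq:main}) and (\ref{eq:main2}), its pair amplitude is even, has ${\bf Q}=0$, and equals $\zeta v$ for some complex $\zeta$. Equality must also hold in Eqs.~(\ref{eq:Gibbs}) and (\ref{eq:P}) for $\Delta_{\bf k}=\zeta K_{\bf k}v_{\bf k}$. The first equality gives $\Gamma=\Gamma_\Delta$. The second gives $G_1=0$, because $\Delta_-=0$. Then $Y=0$ by Eq.~(\ref{eq:G1}), which means $|\Delta_{\bf k}|=\Delta^0_{\bf k}$ for all ${\bf k}$. Thus $\Delta$ differs from $\Delta^0$ by a constant phase.
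\end{proof}

The theorem has three consequences wherever Eq.~(\ref{eq:N}) holds and $\Lambda\eta<1$. First, no modulated state is a minimizer, so there is no Lifshitz point in the interior of this region. Second, by Lemma~\ref{lem:gap} the normal state is the global minimum exactly as long as $K_n+V\ge0$, so no first-order transition preempts the linear instability. Third, $\Gamma_0$ also minimizes the free energy among states with the same two particle numbers, which excludes phase separation at fixed densities.

The constant $\Lambda$ is nearly optimal. Take $\mu>0$ and a coupling weak enough that $\Delta^0=0$. For the states $\Gamma_\Delta$ with small $\Delta$, second-order perturbation theory gives the standard expansion
\begin{equation}
\Omega[\Gamma_\Delta]-\Omega[\Gamma_0]=\ip{\Phi}{(K^{(2)}+V)\Phi}+O(\Phi^4),\qquad
K^{(2)}_{\bf pq}=\frac{\xi_p+\xi_q}{1-\theta(\xi_p-h)-\theta(\xi_q+h)} .\label{eq:second}
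\end{equation}
For $\xi_p=-\xi_q=\delta$, which can be approached as $L\to\infty$, this kernel and its exchanged partner equal $2+2\cosh(h\mp\delta)$. On this two-dimensional subspace, an inequality of the form (\ref{eq:main}) requires
\[
[2+2c\cosh\delta-K(\delta)]\,[2+2c\cosh\delta-K(\delta)/\Lambda]\ge4s^2\sinh^2\delta .
\]
Since $K(\delta)=2(1+c)+(2-c)\delta^2/3+O(\delta^4)$, the limit $\delta\to0$ gives $\Lambda\ge(2c-1)/(2-c)=1+\kappa$. The best constant independent of $L$ therefore lies between $1+\kappa$ and $4/3+\kappa$.

\subsection{Imbalanced bilayer dipolar system}\label{sec:dip}
We restore ordinary energy units. Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:eta} gives the main result for the bilayer.

\begin{theorem}\label{thm:dip}
Let $L\ge8l$. Suppose that Eq.~(\ref{eq:N}) holds and that
\begin{equation}
\frac{r_0}{l}\Big[1+\frac{\mu_+}{(1+c)T}\Big]\Lambda<\frac{15}2 .\label{eq:cond}
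\end{equation}
Then the uniform state $\Gamma_0$ is the only global minimizer of $\Omega$, up to a phase. It is paired if and only if $K_n+V$ has a negative eigenvalue.
\end{theorem}

For $\mu\ge0$, Eq.~(\ref{eq:LambdaBCS}) turns this into the condition quoted in the abstract. To locate it in the plane of temperature and imbalance, we use the fact that the gap vanishes on the critical line. The densities there are those of the ideal gas. For the infinite system, with $E_F=k_F^2/2m=\pi(\rho_a+\rho_b)/m$, this gives
\begin{equation}
\frac{\mu\pm h}{T}=\ln\big[e^{(1\pm\alpha)E_F/T}-1\big].\label{eq:ideal}
\end{equation}
Just inside the paired region with $\mu\ge0$ one has $\min_{\bf k}E_{\bf k}<h$. The branch $E_{\bf k}-h$ then crosses zero, so the state is a gapless Sarma state.

Reference~\cite{Mal} uses $l=r_0/2$ and $k_Fr_0=1$, and reports three Lifshitz points on the critical line. Table~\ref{tab} evaluates Eqs.~(\ref{eq:cond}) and (\ref{eq:ideal}) at these points. The first two satisfy the condition with a wide margin, so neither is a Lifshitz point of the model.

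\begin{table}[h]
\caption{The points reported in Ref.~\cite{Mal}. The last column is the left-hand side of Eq.~(\ref{eq:cond}) with $\Lambda$ replaced by its upper bound $4/3+\kappa$. A value below $7.5$ guarantees global stability.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Point&$T/E_F$&$\alpha$&$\mu/T$&$h/T$&Eq.~(\ref{eq:cond})\\ \hline
TCP-1&1.34&0.30&0.058&0.435&3.40\\
TCP-2&1.29&0.42&0.065&0.631&4.35\\
TCP-3&0.86&0.80&0.31&1.65&not covered ($c>2$)
\end{tabular}
\end{ruledtabular}
\end{table}

More generally, for $l=r_0/2$ and at any density, Theorem~\ref{thm:dip} applies throughout the region
\begin{equation}
\cosh(h/T)\le7/5,\qquad \mu<0.3\,T .\label{eq:window}
\end{equation}
To see this, note that $[1+0.3/(1+c)](5c-1)/[3(2-c)]$ increases with $c$ and equals $15/4$ at $c=7/5$. Negative $\mu$ only lowers $\kappa$. No closeness to the critical line is required.

In Eq.~(\ref{eq:ideal}), $h/T$ increases with $\alpha$ and with $E_F/T$, while $\mu/T$ decreases with $\alpha$ and increases with $E_F/T$. For $T\ge1.2E_F$ and $\alpha\le0.54$ this gives $h/T<0.861<{\rm arccosh}(7/5)$ and $\mu/T<0.27$. Every such point of the critical line lies inside the region (\ref{eq:window}), together with the adjoining paired states. This includes the segment $0.30<\alpha<0.42$, which Ref.~\cite{Mal} assigns to the FFLO phase. The equilibrium state just below that segment is the Sarma state.

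The criterion printed in Ref.~\cite{Mal} suggests a reason for the discrepancy. It subtracts from the total mass density a sum of terms proportional to $k_j^3/|dE_k/dk|_{k_j}$ over the zeros $k_j$ of $E_k-h$. This is the zero-temperature limit of the normal density, and it diverges when two zeros merge. Applied at $T>0$, it labels a strip next to the line $\min_kE_k=h$ as unstable whatever the free energy does there. The thermal normal density stays finite on that line.

We next ask how large the imbalance of a globally stable uniform superfluid can be. Fix $\mu/T$, $h/T$ and $r_0/l$ within the range of Theorem~\ref{thm:dip}, and vary the density, which sets the overall scale of $T$. The definition of $K$ gives
\[
4T\le K_n\le k^2/m+2|\mu|+2(1+c)T .
\]
The gas is therefore normal at large $T$. In two dimensions, a nonzero bounded potential with $\int V\,d^2r\le0$ and $r^{-3}$ decay has a bound state at any strength \cite{Simon}. Hence $k^2/m+V$ has a negative eigenvalue, and the gas is paired at small $T$ when $L$ and $k_c$ are large. Every such choice of ratios is thus realized on a critical line.

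At $\mu=0$, Eq.~(\ref{eq:ideal}) gives $\alpha=(h/T)/\ln(2+2c)$, and Eq.~(\ref{eq:cond}) holds for any $c<2$ once $r_0/l$ is small enough. By continuity the same is true for small positive $\mu$. A globally stable Sarma phase on the BCS side therefore reaches every imbalance
\begin{equation}
0<\alpha<\frac{{\rm arccosh}\,2}{\ln6}\approx0.735 .
\end{equation}
On the BEC side, let $\mu/T\to-\infty$ at fixed $h/T$. Then $\kappa\to0$, $\Lambda\to1$ and $\alpha\to\tanh(h/T)$. For any $r_0<7.5\,l$, a globally stable uniform superfluid thus reaches every $\alpha<1$ at sufficiently low density.

Finally, some restriction on the layer geometry is necessary. Lee \emph{et al.}~\cite{Lee} found at weak coupling that the FFLO region approaches the balanced critical point when $k_Fl\gg1$. The following is a rigorous counterpart of their observation.

\begin{proposition}
Fix $T$ and $\mu>h>0$ with $c<2$, and fix the depth $V_0=2r_0/ml^3$ so that $4T<V_0<2(1+c)T$. For large $l$, and then large $L$ and $k_c$, every minimizer contains pairs with ${\bf Q}\ne0$.
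\end{proposition}

\begin{proof}
We have $K_n+V\ge2(1+c)T-V_0>0$, so $\Delta^0=0$. For a diagonal $\Delta_{\bf pq}$ of any parity, $H_\Delta$ has a symmetric spectrum and $\Tr F_-(H_\Delta)=0$. States with only ${\bf Q}=0$ pairs therefore obey Eq.~(\ref{eq:main}) with $\Lambda=1$, and none lies below the normal state.

Now choose ${\bf p}$ and ${\bf q}$ on the two Fermi circles, where $K^{(2)}_{\bf pq}=4T$. At fixed ${\bf Q}$, take a normalized wave packet around them with momentum width proportional to $l^{-1/2}$. Its spatial extent is much smaller than $l$. As $l\to\infty$, the quadratic form in Eq.~(\ref{eq:second}) tends to $4T-V_0<0$, so the normal state is not a minimizer.
\end{proof}

Here $h/T$ may be arbitrarily small. No threshold on $h/T$ alone can therefore guarantee a uniform minimizer for all bilayers.

\section{Summary and conclusions}\label{sec:sum}
We have derived a lower bound on the BCS grand potential of an imbalanced Fermi gas that holds for every mean-field state. The coupling between even and odd pairs is accounted for by one factor $\Lambda$, which is optimal up to an additive $1/3$ on the BCS side. For the dipolar bilayer the bound gives the closed-form condition (\ref{eq:cond}), under which the uniform state is the unique equilibrium state. This proves that a finite-temperature Sarma phase can be globally stable on the BCS side. It also removes two of the three Lifshitz points of Ref.~\cite{Mal} and the FFLO segment of the critical line between them.

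Our conditions are sufficient, not necessary. They say nothing about $\cosh(h/T)\ge2$ at $\mu\ge0$. In particular, we have not decided the nature of the third point of Ref.~\cite{Mal}, the strongly polarized part of the critical line leading to it, or the low-temperature FFLO region.

All statements concern the pairing functional (\ref{eq:Omega}), without Hartree-Fock terms or phase fluctuations. In two dimensions its critical line marks the onset of pairing. Phase coherence appears only at the Berezinskii-Kosterlitz-Thouless temperature, which is at most $E_F/8$ \cite{Hazra}. Including the intralayer interaction, and extending the bound to larger $h/T$ and to unequal masses, are natural next steps.

\end{document}
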